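\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}

\title{A short proof of the optimal Li--Yau estimate on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Li--Yau and Harnack inequalities of Yu and Zhao on hyperbolic manifolds. The heat kernel of $\HH^n$ is a Gaussian times the moment of order $(n-1)/2$ of one explicit random variable. The required bounds then follow from a pointwise comparison and Jensen's inequality. In even dimensions $n\ge4$, the proof also improves the term $(n+1)/(2t)$ to the optimal $n/(2t)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout,
\[
\rho=\frac{n-1}{2},\qquad
N=\begin{cases}n,&n\ne2,\\ 3,&n=2.\end{cases}
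\]

\begin{thm}\label{main}
Let $M$ be a complete connected $n$-manifold of constant sectional curvature $-1$, and let $u$ be a positive solution of $\partial_tu=\Delta u$ on $(0,\infty)\times M$. Then, for every $\beta\in[0,1)$,
\begin{equation}\label{LY}
\beta|\nabla\log u|^2-\partial_t\log u\le\frac{N}{2t}+\frac{(n-1)^2}{4(1-\beta)}.
\end{equation}
Moreover, if $0<t_1<t_2$, $\tau=t_2-t_1$ and $d=d(x_1,x_2)$, then
\begin{equation}\label{Har}
u(t_1,x_1)\le\Big(\frac{t_2}{t_1}\Big)^{N/2}
\exp\Big(\frac{d^2}{4\tau}+\rho d+\rho^2\tau\Big)\,u(t_2,x_2).
\end{equation}
\end{thm}

\subsection*{Previous results}
Assuming only $\mathrm{Ric}\ge-(n-1)$, the estimate of Li and Yau \cite{LY}, as improved by Davies \cite{Da}, bounds the left side of \eqref{LY} by $\frac{n}{2\beta t}+\frac{n(n-1)}{4(1-\beta)}$. See \cite{BBG} for refinements in that generality.

Yu and Zhao \cite[Theorems 1.2--1.4]{YZ} proved Theorem~\ref{main} with $N$ replaced by $n$ for odd $n$, and by $n+1$ for even $n$. Following Davies and Mandouvalos \cite{DM}, they write the heat kernel of $\HH^n$ at distance $r$ as
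\begin{equation}\label{alpha}
K_n(t,r)=(4\pi t)^{-n/2}\,e^{-\rho^2t-r^2/(4t)}\,\alpha_n(t,r).
\end{equation}
The difficulty is to control the dependence of $\alpha_n$ on $r$ and $t$. For odd $n$ they expand $\alpha_n$ as a polynomial in $t$ and the functions $f_j=(-\frac1{\sinh r}\partial_r)^{j-1}\frac r{\sinh r}$. They study these through a three-term recurrence and a chain of differential inequalities for the ratios $f_{j+1}/f_j$. For even $n$ they need further estimates of a singular integral. This occupies Propositions 3.1 and 3.2 and Lemma 3.1 of \cite{YZ}. A separate theorem then transfers gradient estimates from the kernel to all positive solutions. The sequel \cite{YZ2} quotes the same bounds on $\alpha_n$, and I know of no other proof.

\subsection*{What is new}
We replace that analysis by one formula, valid in every dimension:
\[
\alpha_n(t,r)=\E\bigg[\Big(\int_0^\infty\frac{2t\,d\gamma_s}{\cosh r+\cosh 2ts}\Big)^{\rho}\,\bigg],
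\qquad\gamma\text{ the gamma process}.
\]
The bound in $r$ can be read off the integrand. The bound in $t$ holds because dividing $t$ by $k$ amounts to averaging $k$ independent copies of the integral. No derivative of $\alpha_n$ is estimated. We also prove \eqref{Har} before \eqref{LY}. Since \eqref{Har} is linear in $u$, it passes from the kernel to all solutions by integration.

For odd $n$ and for $n=2$, Theorem~\ref{main} is exactly the result of \cite{YZ}. For even $n\ge4$ it is stronger and, as far as I know, new. Both constants in \eqref{LY} are optimal in every dimension (Section~\ref{compl}).

\subsection*{Credit for the ideas}
The plan of bounding $\alpha_n$ and superposing heat kernels is that of \cite{YZ}. An expression for all the $K_n$ as moments, in terms of the Hartman--Watson density, underlies Gruet's formula \cite{Gr}; see \cite[\S3]{MY}. Integrals against the gamma process are the standard representation of Thorin's generalized gamma convolutions, and Laplace transforms built from $\operatorname{arccosh}$ are known examples in that theory; see \cite{JRY}. Our use of Jensen's inequality is the classical proof that sample means decrease in the convex order.

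\section{Three standard facts}

The first two facts are also the starting point of \cite{YZ}.

\smallskip
\noindent\textbf{(A) The classical heat kernel formulas} \cite{DM}. We have $K_1=(4\pi t)^{-1/2}e^{-r^2/(4t)}$ and
\[
K_{n+2}=-\frac{e^{-nt}}{2\pi\sinh r}\,\partial_rK_n,\qquad
K_n(t,r)=\sqrt2\,e^{(2n-1)t/4}\int_r^\infty\frac{K_{n+1}(t,s)\sinh s}{\sqrt{\cosh s-\cosh r}}\,ds.
\]

\smallskip
\noindent\textbf{(B) Uniqueness of positive solutions} \cite{Do,LY}. On a complete manifold with Ricci curvature bounded below and heat kernel $H$, every positive solution of the heat equation satisfies
\[
u(t,x)=\int H(t-\varepsilon,x,y)\,u(\varepsilon,y)\,dy\qquad(0<\varepsilon<t).
\]

\smallskip
\noindent\textbf{(C) The gamma process} \cite[\S\S1.1--1.2]{JRY}. There is a random increasing function $(\gamma_s)_{s\ge0}$ with independent increments such that $\E e^{-\lambda(\gamma_b-\gamma_a)}=(1+\lambda)^{-(b-a)}$ for $a<b$ and $\lambda\ge0$. For continuous $h\ge0$, the ordinary Stieltjes integral $\int_0^\infty h\,d\gamma$ has mean $\int_0^\infty h\,ds$, and
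\[
\E\exp\Big(-\int_0^\infty h\,d\gamma\Big)=\exp\Big(-\int_0^\infty\log(1+h)\,ds\Big).
\]
For step functions these identities follow from the definition, and in general by monotone approximation.

\section{The proof}

For $t>0$ and $r\ge0$ put
\[
Y(t,r)=\int_0^\infty\frac{2t\,d\gamma_s}{\cosh r+\cosh 2ts}.
\]
This random variable is almost surely positive and has finite mean.

\begin{lem}\label{formula}
For every $n\ge1$, $\ \alpha_n(t,r)=\E\big[Y(t,r)^\rho\big]$.
\end{lem}

\begin{proof}
Write $\sigma=\cosh r$ and define $\psi$ on $[1,\infty)$ by $\psi(\cosh r)=r^2/2$. For $r>0$,
\begin{equation}\label{psi}
\psi'(\sigma)=\frac r{\sinh r}=\int_0^\infty\frac{ds}{\sigma+\cosh s},
\end{equation}
because $\frac{\sinh r}{\cosh r+\cosh s}=\partial_s\log\frac{\cosh((s+r)/2)}{\cosh((s-r)/2)}$. Apply (C), rescale $s$, and integrate \eqref{psi} from $\sigma$ to $\sigma+2t\lambda$. This gives, for $r,\lambda\ge0$,
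\begin{equation}\label{Lap}
-\log\E e^{-\lambda Y(t,r)}
=\frac1{2t}\int_0^\infty\log\Big(1+\frac{2t\lambda}{\sigma+\cosh s}\Big)ds
=\frac{\psi(\sigma+2t\lambda)-\psi(\sigma)}{2t}.
\end{equation}

Fix $t$ and $r$, and write $Y=Y(t,r)$. For $\lambda\ge0$ let
\[
F_n(\lambda)=(4\pi t)^{n/2}\,e^{(n-1)^2t/4+r^2/(4t)}\,K_n(t,R),
\qquad\text{where }\cosh R=\sigma+2t\lambda.
\]
Then $F_n(0)=\alpha_n(t,r)$, and $F_1(\lambda)=e^{-(R^2-r^2)/(4t)}=\E e^{-\lambda Y}$ by \eqref{Lap}. Since $\sinh R\,dR=2t\,d\lambda$, the formulas (A) read
\[
F_{n+2}=-F_n',\qquad
F_n(\lambda)=\int_0^\infty F_{n+1}(\lambda+\mu)\,\frac{d\mu}{\sqrt{\pi\mu}}.
\]
Applied to the function $\lambda\mapsto e^{-\lambda y}$, the first operation multiplies it by $y$ and the second by $y^{-1/2}$. For $\lambda>0$ both commute with the expectation, by dominated convergence and by Tonelli's theorem respectively. Hence
\[
F_n(\lambda)=\E\big[Y^{(n-1)/2}e^{-\lambda Y}\big]\qquad(\lambda>0),
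\]
first for odd $n$ by induction and then for even $n$. Let $\lambda\downarrow0$ and use monotone convergence.
\end{proof}

\begin{lem}\label{bounds}
For every $n\ge1$:
\begin{enumerate}
\item[(i)] $\alpha_n(t,r_1)\le e^{\rho|r_1-r_2|}\,\alpha_n(t,r_2)$;
\item[(ii)] $t^{(N-n)/2}\alpha_n(t,r)$ is nondecreasing in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\cosh r_2\le e^{|r_1-r_2|}\cosh r_1$, comparing integrands gives $Y(t,r_1)\le e^{|r_1-r_2|}Y(t,r_2)$. Apply Lemma~\ref{formula}.

(ii) Fix $r$. By continuity it suffices to compare two times with rational ratio. So it suffices to compare $t=T/(k+1)$ with $t=T/k$, for $T>0$ and integers $k\ge1$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $Y(T,r)$, and let $S_k=\xi_1+\dots+\xi_k$. By \eqref{Lap},
\[
-\log\E e^{-\lambda S_k/k}
=k\,\frac{\psi(\sigma+2T\lambda/k)-\psi(\sigma)}{2T}
=-\log\E e^{-\lambda Y(T/k,r)}.
\]
Thus $S_k/k$ has the law of $Y(T/k,r)$, and
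\[
\alpha_n(T/k,r)=\E\big[(S_k/k)^\rho\big].
\]

If $n\ne2$, then $y\mapsto y^\rho$ is convex. The variable $S_{k+1}/(k+1)$ is the average of the $k+1$ variables $(S_{k+1}-\xi_i)/k$, $1\le i\le k+1$, each of which has the law of $S_k/k$. Jensen's inequality gives $\alpha_n(T/(k+1),r)\le\alpha_n(T/k,r)$.

If $n=2$, then $\rho=(N-n)/2=1/2$. By symmetry in $\xi_1,\dots,\xi_k$,
\[
\sqrt{T/k}\;\alpha_2(T/k,r)
=\frac{\sqrt T}{k}\,\E\bigg[\frac{\xi_1+\dots+\xi_k}{\sqrt{S_k}}\bigg]
=\sqrt T\;\E\bigg[\frac{\xi_1}{\sqrt{S_k}}\bigg].
\]
This decreases with $k$ because $S_k$ increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove \eqref{Har}. Lifting $u$ and a minimizing geodesic from $x_1$ to $x_2$ to the universal cover, we may assume $M=\HH^n$. Let $y\in\HH^n$ and $r_i=d(x_i,y)$. Then $|r_1-r_2|\le d$, and by Cauchy--Schwarz
\[
\frac{r_2^2}{t_2}\le\frac{(r_1+d)^2}{t_1+\tau}\le\frac{r_1^2}{t_1}+\frac{d^2}{\tau}.
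\]
Lemma~\ref{bounds} gives $\alpha_n(t_1,r_1)\le(t_2/t_1)^{(N-n)/2}e^{\rho d}\alpha_n(t_2,r_2)$. Inserting both bounds in \eqref{alpha}, we get
\[
K_n(t_1,r_1)\le\Big(\frac{t_2}{t_1}\Big)^{N/2}
\exp\Big(\frac{d^2}{4\tau}+\rho d+\rho^2\tau\Big)K_n(t_2,r_2).
\]
Use this at the times $t_1-\varepsilon$ and $t_2-\varepsilon$, multiply by $u(\varepsilon,y)$, and integrate in $y$. By (B), letting $\varepsilon\downarrow0$ gives \eqref{Har}.

Now let $f=\log u$ and $v\in T_xM$. Apply \eqref{Har} to the points $(t,x)$ and $(t+\tau,\exp_x(2\tau v))$, for which $d\le2\tau|v|$. Take logarithms, divide by $\tau$, and let $\tau\downarrow0$:
\begin{equation}\label{inf}
-\partial_tf-2\langle\nabla f,v\rangle\le\frac N{2t}+(|v|+\rho)^2.
\end{equation}
Choose $v=-\beta\nabla f$. By convexity of the square,
\[
2\beta|\nabla f|^2-\partial_tf
\le\frac N{2t}+\Big(\beta|\nabla f|+(1-\beta)\frac{\rho}{1-\beta}\Big)^2
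\le\frac N{2t}+\beta|\nabla f|^2+\frac{\rho^2}{1-\beta}.
\]
This is \eqref{LY}.
\end{proof}

\section{Complements}\label{compl}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{The constants are optimal}
In the upper half-space model, $u=e^{a(a-2\rho)t}x_n^a$ solves the heat equation. For $a=\rho/(1-\beta)$, the left side of \eqref{LY} equals $\rho^2/(1-\beta)$ at all times. So the second constant cannot be lowered.

Suppose next that \eqref{LY} holds on $\HH^n$ for $\beta=0$ with $N'$ in place of $N$. Then $t^{N'/2}e^{\rho^2t}K_n(t,0)$ is nondecreasing. This function is comparable to $t^{(N'-n)/2}$ as $t\to0$, so $N'\ge n$. For $n=2$ it is comparable to $t^{(N'-3)/2}$ as $t\to\infty$ \cite[Theorem 3.1]{DM}, so $N'\ge3$. Hence $N'\ge N$ in all cases.

\subsection*{The nonlinear form}
In \eqref{inf}, take $v$ opposite to $\nabla f$ with length $(|\nabla f|-\rho)_+$. This gives
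\[
\big(|\nabla\log u|-\rho\big)_+^2\le\partial_t\log u+\frac N{2t}+\rho^2,
\]
which is \cite[Theorem 1.3]{YZ2}, again with $n+1$ improved to $n$ for even $n\ge4$.

\subsection*{Odd dimensions without probability}
By (A), $\alpha_1=1$ and $\alpha_{n+2}=\psi'(\sigma)\alpha_n-2t\,\partial_\sigma\alpha_n$. By \eqref{psi} and induction, $\alpha_{2m+1}$ is a positive combination of integrals of terms
\[
t^j\prod_{i=1}^m(\sigma+\cosh s_i)^{-1},\qquad j\ge0,
\]
in which some of the variables $s_i$ may coincide. Indeed, multiplying by $\psi'$ adds a factor, and applying $-\partial_\sigma$ repeats one. Each such term satisfies both parts of Lemma~\ref{bounds}, and therefore so does $\alpha_{2m+1}$.

\subsection*{The transfer theorem}
Linearity also gives a short proof of \cite[Theorem 1.1]{YZ}. Let $M$ be complete with Ricci curvature bounded below, and fix $(t,x)$, $\beta\ge0$ and $c\in\mathbb R$. That theorem says that if $\beta|\nabla\log u|^2-\partial_t\log u\le c$ holds at $(t,x)$ for every $u=H(\cdot,\cdot,y)$, then it holds there for every positive solution $u$.

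Maximizing over $v$ shows that the inequality is equivalent to
\[
2\beta\langle\nabla u,v\rangle-\beta|v|^2u-\partial_tu\le cu\qquad\text{for all }v\in T_xM.
\]
These conditions are linear in $u$, so they hold for $u_j=\int_{B(x,j)}H(\cdot,\cdot,y)\,u(\varepsilon,y)\,dy$. By (B) and Dini's theorem, the solutions $u_j$ increase to $u(\cdot+\varepsilon,\cdot)$ locally uniformly. By interior parabolic estimates, their first derivatives converge too. Let $j\to\infty$ and then $\varepsilon\downarrow0$.

\end{document}
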